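# The cap set theorem by counting subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof that cap sets in $\mathbb F_3^n$ are exponentially small, which implies the theorem of Bateman and Katz. The proof uses no linear algebra. It shows that every subset of a cap set $A$ can be specified by $2M$ ternary digits, where $M<2.78^n$, so that $2^{|A|}\le 3^{2M}$.

## 1. Introduction

A set $A\subseteq\mathbb F_3^n$ is a *cap set* if it contains no line, that is, no three distinct points with sum $0$. If $x+y+z=0$ and two of $x,y,z$ are equal, then all three are equal. So in a cap set,

$$
x+y+z=0\iff x=y=z\qquad(x,y,z\in A). \tag{1}
$$

Throughout, $n\ge1$. Improving Meshulam's density bound $O(1/n)$ [8], Bateman and Katz proved the following.

**Theorem 1** (Bateman–Katz [1]). *There are $\epsilon>0$ and $C<\infty$ such that every cap set $A\subseteq\mathbb F_3^n$ satisfies $|A|/3^n\le C/n^{1+\epsilon}$.*

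Call a monomial $x_1^{e_1}\cdots x_n^{e_n}$ *light* if every $e_i\in\{0,1,2\}$ and $e_1+\dots+e_n\le 2n/3$. Let $M$ be the number of light monomials.

**Previous work.** The original proof of Theorem 1 is a long study of the large Fourier coefficients of $A$. Kelley and Meka [6] later gave a different analytic argument with a stronger bound.

The shortest known proofs use the polynomial method of Croot, Lev and Pach [3]. With it, Ellenberg and Gijswijt [4] proved $|A|\le 3M=O(\theta^n)$, where $\theta=2.7551\ldots$. Tao [11] recast their proof in terms of slice rank, and this is now the standard presentation (see [9]). Petrov [10] gave a version based on Gaussian elimination, which yields $|A|\le 2M$. Lovett [7] showed that analytic rank can replace slice rank. The best upper bound I know of is $O(\theta^n/\sqrt n)$, due to Jiang [5]; this is the order of magnitude of $M$.

**What is new.** Each of these short proofs combines an observation about degrees with a separate argument about subspaces, matrices or tensors. We keep the observation about degrees and replace the second argument by a direct count of the subsets of $A$. The count gives the following.

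**Theorem 2.** *Every cap set $A\subseteq\mathbb F_3^n$ satisfies $2^{|A|}\le 3^{2M}$.*

Up to a constant factor this is the Ellenberg–Gijswijt bound. The contribution is the proof, which to my knowledge is new. Section 2 proves both theorems in full and uses no outside result.

## 2. The proof

**Proof of Theorem 2.** Define the *colour* of a subset $X\subseteq A$ to be the list of the sums $\sum_{x\in X}m(x)\in\mathbb F_3$, one for each light monomial $m$. There are at most $3^M$ colours. It suffices to show that at most $3^M$ subsets have any one colour.

Fix $Y\subseteq A$. For each $X\subseteq A$ with the same colour as $Y$, put $f=1_X-1_Y$ and define $P_X\in\mathbb F_3[z_1,\dots,z_n]$ by

$$
P_X(z)=\sum_{x,y\in A}f(x)f(y)\,T(x,y,z),\qquad\text{where}\quad T(x,y,z)=\prod_{i=1}^n\bigl(1-(x_i+y_i+z_i)^2\bigr).
$$

*(a) $P_X$ determines $X$.* The value of $T$ is $1$ if $x+y+z=0$, and $0$ otherwise. By (1), $P_X(z)=f(z)^2$ for every $z\in A$. So $X$ differs from $Y$ exactly at those points of $A$ where $P_X$ is nonzero.

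*(b) $P_X$ contains only light monomials.* Expand $T$ as a sum of terms $c\,u(x)v(y)w(z)$, where $c\in\mathbb F_3$ and $u,v,w$ are monomials. All exponents are at most $2$, and $\deg u+\deg v+\deg w\le 2n$, so at least one of $u,v,w$ is light. The contribution of this term to $P_X$ is

$$
c\,\Bigl(\sum_{x\in A}f(x)u(x)\Bigr)\Bigl(\sum_{y\in A}f(y)v(y)\Bigr)\,w(z).
$$

Since $X$ and $Y$ have the same colour, this is zero if $u$ or $v$ is light. So only terms with $w$ light survive.

By (b) there are at most $3^M$ possibilities for $P_X$. By (a) there are therefore at most $3^M$ possibilities for $X$. ∎

**Proof of Theorem 1.** Since $3^2<2^4$, Theorem 2 gives $|A|\le4M$. Each light monomial has degree at most $2n/3$, so

$$
M\cdot 2^{-2n/3}\le\sum_{e\in\{0,1,2\}^n}2^{-(e_1+\dots+e_n)}=(7/4)^n .
$$

Hence $M\le(343/16)^{n/3}<2.78^n$. Using $2.78/3<1-\frac1{14}\le \exp(-\frac1{14})$ and $\exp(s)\ge s^2/2$ for $s\geq 0$, we get

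$$
\frac{|A|}{3^n}\le 4\exp(-n/14)\le\frac{1568}{n^2}.
$$

This is Theorem 1 with $\epsilon=1$. The middle bound gives it for every $\epsilon>0$, with $C$ depending on $\epsilon$. ∎

## 3. Comparison with the earlier short proofs

The following ingredients are borrowed.

- The observation that each term has a factor of low degree is due to Croot–Lev–Pach [3] and Ellenberg–Gijswijt [4]. Its symmetric form, with the polynomial $T$, is Tao's [11].
- Summing $T$ against functions that annihilate the light monomials appears in [10] and [11].
- The estimate for $M$ is the usual Chernoff argument.

The earlier proofs also need the degree observation and the estimate for $M$. The table lists what each proof needs in addition.

| Proof | Additional steps |
|---|---|
| Ellenberg–Gijswijt [4] | Identify reduced polynomials with functions. Bound the dimension of a space of polynomials with prescribed zeros. Show that a $d$-dimensional space of functions has a member with support of size at least $d$. Estimate the rank of a matrix in two ways. Match high-degree monomials with low-degree ones. |
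| Tao [11] | Define slice rank and prove that diagonal tensors have full slice rank. This uses a dimension count, the same large-support lemma, and a reduction to matrix rank. |
| Petrov [10] | Bound the codimensions of the annihilator spaces. Prove by Gaussian elimination that a $d$-dimensional space has $d$ distinct first, and $d$ distinct last, nonzero positions. Deduce that there are two annihilating functions whose supports meet in exactly one point. |
| Lovett [7] | Define analytic rank. Prove that it is subadditive, monotone under restriction, and at most $1$ on a slice. Compute it for diagonal tensors. |
| This paper | Note that $Y$ and $(1_X-1_Y)^2$ determine $X$, and count subsets colour by colour. |

The saving has a simple source. The linear-algebraic proofs work with a whole subspace of functions, and they need a lemma to find members with suitable supports. We use only the differences $1_X-1_Y$ with $Y$ fixed. Their supports $X\triangle Y$ are automatically distinct, and distinctness is all that the count requires.

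The cost is a constant factor: we obtain $|A|\le(2\log_23)M\approx3.17M$, in place of $3M$ or $2M$. Lovett's proof is the closest in spirit, since it too uses the finiteness of the field and loses a constant factor.

Bucić, He and Lee [2, Lemma 3] recently used a very short dimension argument in their work on sunflowers. It requires a decomposition in which one of the variables never supplies the separated factor, and it gives no comparable bound for $T$. Indeed, for fixed $z$ the matrix $(T(x,y,z))_{x,y\in\mathbb F_3^n}$ is a permutation matrix, so such a decomposition of $T$ needs a space of factors of dimension at least $3^n/2$.

## 4. Two complements

Neither of these is needed for Theorem 1. They show that the counting proof keeps the exponent of the earlier proofs and works over every finite field.

**The exponent.** Replacing $1/2$ by $t\in(0,1)$ in the estimate for $M$ gives $M\le\bigl(t^{-2/3}(1+t+t^2)\bigr)^n$. At $t=(\sqrt{33}-1)/8$ the right side is $\theta^n$. The product $A^k\subseteq\mathbb F_3^{kn}$ is again a cap set, so $|A|^k\le4\theta^{kn}$ for all $k$. Taking $k$-th roots and letting $k\to\infty$ gives $|A|\le\theta^n$.

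**Other fields and tricoloured sum-free sets.** Let $q$ be a prime power. Now call a monomial in $n$ variables light if its exponents are at most $q-1$ and its degree is at most $(q-1)n/3$. Let $M_q$ be the number of light monomials.

**Proposition 3.** *Let $a_j,b_j,c_j\in\mathbb F_q^n$, for $1\le j\le r$, satisfy $a_j+b_k+c_l=0$ if and only if $j=k=l$. Then $2^r\le q^{3M_q}$.*

*Proof.* Colour $X\subseteq\{1,\dots,r\}$ by the sums $\sum_{j\in X}m(a_j)$ and $\sum_{j\in X}m(b_j)$ for all light $m$. There are at most $q^{2M_q}$ colours. Fix $Y$. For $X$ of the same colour, put $f=1_X-1_Y$ and

$$
P_X(z)=\sum_{j,k=1}^r f(j)f(k)\prod_{i=1}^n\bigl(1-(a_{j,i}+b_{k,i}+z_i)^{q-1}\bigr).
$$

Then $P_X(c_l)=f(l)^2$ for every $l$, so $P_X$ determines $X$. The polynomial $\prod_i(1-(x_i+y_i+z_i)^{q-1})$ has degree $(q-1)n$ and all exponents at most $q-1$. As in (b), it follows that $P_X$ contains only light monomials. So each colour class has at most $q^{M_q}$ members. ∎

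If $q$ is odd and $A\subseteq\mathbb F_q^n$ has no nontrivial three-term progression, the triples $(a,a,-2a)$ with $a\in A$ satisfy the hypothesis. This gives $|A|\le 3M_q\log_2q$, which is the bound of [4] up to the factor $\log_2 q$.
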